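\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,enumerate,tikz-cd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Off}[2]{#1^{\oplus #2}}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Optimal sampling conditions for determining\\ the offsets of a shape up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite sample is compatible with many shapes, and a reconstruction method can only be correct if these shapes agree. For compact subsets of $\R^d$ with $\mu$-reach at least $R$, their offsets are known to agree up to homotopy once the Hausdorff error of the sample is below $R/4$, whatever the value of $\mu$. In arbitrary dimension, agreement up to ambient isotopy has been established only for errors of order $\mu^2R$. This paper determines the true order of the threshold in all dimensions $d\ge8$.

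We prove that an error of at most $c_d\,\mu R$ determines the offsets up to ambient isotopy in every dimension other than $4$ and $5$, and up to simple homotopy in every dimension. For $d\ge 8$, we construct samples with error $C\mu R$ that are compatible with two shapes whose offsets are not even homeomorphic. Both results are governed by Whitehead torsion, the obstruction to realizing a homotopy equivalence by collapses and expansions. For shapes with positive reach ($\mu=1$), we also find the exact threshold in every dimension: it is half the reach.
\end{abstract}

\section{Introduction}

This paper asks how accurately a shape must be sampled for the sample to determine the way in which a neighborhood of the shape sits in space.

Suppose a finite set $P\subset\R^d$ lies within Hausdorff distance $\varepsilon$ of an unknown compact set $A$. We cannot hope to recover $A$ up to homeomorphism, since no sample distinguishes a curve from a thin tube around it. The natural target is a small \emph{offset} of $A$, the set of points within a given distance of $A$. Some regularity is also needed. A standard assumption, introduced in \cite{CCL09a}, is a lower bound $R$ on the \emph{$\mu$-reach}: up to distance $R$ from $A$, the distance function to $A$ has slope at least $\mu$. For $\mu=1$ this is Federer's reach, and smaller values of $\mu$ allow sharper creases. Rescaling so that $R=1$, we write $\varepsilon_d(\mu)$ for the supremum of the numbers $\varepsilon$ with the following property.
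\begin{quote}
Any two compact subsets of $\R^d$ that have $\mu$-reach at least $1$ and lie within Hausdorff distance $\varepsilon$ of a common finite set have ambient isotopic small offsets.
\end{quote}
Beyond this threshold, no method can guarantee a reconstruction with the right isotopy type.

The corresponding question for the homotopy type is well understood. Niyogi, Smale and Weinberger \cite{NSW} showed that a union of balls centered on the sample recovers the homotopy type of a manifold of reach $1$ when $\varepsilon<3-\sqrt8$. The same constant holds for all sets of reach $1$ and is optimal for unions of balls \cite{Tight}. For general $\mu$, unions of balls succeed when $\varepsilon$ is of order $\mu^2$ \cite{CCL09a}. However, the sample determines the homotopy type of the offsets under the much weaker condition $\varepsilon<1/4$. This condition does not involve $\mu$ and only requires the distance function to have no critical value in $(0,1)$ \cite{CL07,AL13}.

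Less is known about isotopy. Chazal, Cohen-Steiner and Lieutier \cite{CCL09b} proved that a union of balls is isotopic to an offset of the shape, again for $\varepsilon$ of order $\mu^2$. In $\R^3$, there is a purely topological criterion for two surfaces to be isotopic \cite{CC05}. For hypersurfaces of reach $1$, the ball-map provides an isotopy whenever their Hausdorff distance is less than $1$ \cite{CLRW}. For general shapes in high dimension, the best bounds known to us thus leave $\varepsilon_d(\mu)$ anywhere between a multiple of $\mu^2$ and a constant.

We show that neither end of this range is the answer:
\[
c_d\,\mu\;\le\;\varepsilon_d(\mu)\;\le\;C\mu\quad\text{for all } d\ge8,
\qquad\text{and}\qquad
\varepsilon_d(1)=\tfrac12\quad\text{for all } d\ge1.
\]
Here $C$ is an absolute constant, and the lower bound holds for every $d\notin\{4,5\}$. The linear rate has a simple explanation. Two shapes at distance $\varepsilon$ have interleaved offsets. The region between two of these offsets deformation retracts onto either side along paths of length about $\varepsilon/\mu$. When these paths are short compared with $R$, the region has no Whitehead torsion and is a product. When they are as long as a constant multiple of $R$, they can travel around the loops of the shape and carry torsion.

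Our results describe what a sample determines, and we do not obtain an efficient algorithm. We do characterize correct reconstructions in terms of the sample alone: any smooth function that is close to the distance to the sample and steep enough has a sublevel set with the right isotopy type. The proof uses controlled topology \cite{Fer77,Qui79}, in an algebraic form due to Bartels and L\"uck \cite{BL12,Bar16}. The idea of combining controlled topology with flows of distance functions goes back to the finiteness theorems of Grove, Petersen and Wu \cite{GPW}.

The paper is organized as follows; Figure~\ref{fig} displays the two chains of comparisons behind the positive results. Section~\ref{s:background} collects definitions and known results. Section~\ref{s:sweep} gives a criterion for a set to be isotopic to the offsets of a shape. In Section~\ref{s:reach}, we apply it to the sum of two distance functions and obtain the exact threshold for $\mu=1$ (Theorem~\ref{t:reach}). In Section~\ref{s:mu}, we prove that the linear condition is sufficient (Theorem~\ref{t:linear}). In Section~\ref{s:lower}, we prove that it is necessary (Theorem~\ref{t:lower}). Section~\ref{s:discussion} lists the remaining questions.

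\begin{figure}[htb]
\centering
\begin{tikzcd}[column sep=huge]
\Off{A}{t}\arrow[r,leftrightarrow,"\approx","\text{Theorem \ref{t:reach}}"'] &
\{d_A+d_B\le c\}\arrow[r,leftrightarrow,"\approx","\text{Theorem \ref{t:reach}}"'] &
\Off{B}{t}\\
\Off{A}{t}\arrow[r,leftrightarrow,"\approx","\text{Lemma \ref{l:smooth}}"'] &
\{f\le\frac12\}\arrow[r,leftrightarrow,"\approx","\text{Theorem \ref{t:linear}}"'] &
\{g\le\frac12\}
\end{tikzcd}
\caption{Top: two shapes with positive reach share a neighborhood. Bottom: $f$ smooths the distance to the shape and $g$ approximates the distance to the sample. The sign $\approx$ denotes ambient isotopy.\label{fig}}
\end{figure}

\section{Background}
\label{s:background}

A \emph{shape} is a non-empty compact set $A\subset\R^d$. We write $d_A$ for the distance function to $A$ and $\Off At=\{d_A\le t\}$ for its $t$-offset. The Hausdorff distance between two shapes is $d_H(A,B)=\sup|d_A-d_B|$. Two sets are \emph{ambient isotopic} if a continuous family of homeomorphisms of $\R^d$, starting at the identity, carries one onto the other.

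For $x\notin A$, let $D_A(x)$ be the set of unit vectors $(x-a)/\|x-a\|$, where $a$ ranges over the points of $A$ closest to $x$. This set is upper semicontinuous in $x$: if $x_n\to x$, then every limit of vectors $w_n\in D_A(x_n)$ lies in $D_A(x)$. The one-sided derivative of $d_A$ at $x$ in a direction $v$ is $\min_{w\in D_A(x)}\langle v,w\rangle$. The \emph{slope} $\chi_A(x)$ is the distance from the origin to the convex hull of $D_A(x)$. For $0<\mu\le1$, the $\mu$-reach of $A$ is
\[
r_\mu(A)=\inf\{d_A(x)\mid x\notin A,\ \chi_A(x)<\mu\}.
\]
The slope equals $1$ exactly when $x$ has a unique closest point $\pi_A(x)$, so $r_1(A)=\Reach(A)$. We write $\Tan(A,p)$ for the tangent cone of $A$ at $p$.

\begin{lemma}[{\cite[Theorems 4.8 and 4.18]{Fed59}}]\label{l:federer}
Let $A$ be a shape and $R>0$.
\begin{enumerate}[(i)]
\item If $\Reach(A)\ge R$, then $\pi_A$ is continuous on $\{d_A<R\}$. Moreover, if $0<d_A(x)<R$, $a=\pi_A(x)$ and $v=(x-a)/\|x-a\|$, then $\pi_A(a+tv)=a$ for all $0\le t<R$.
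\item $\Reach(A)\ge R$ if and only if, for all $p,q\in A$, the vector $q-p$ lies within distance $\|q-p\|^2/(2R)$ of $\Tan(A,p)$.
\end{enumerate}
\end{lemma}

We turn to simple homotopy theory, for which we refer to \cite{Coh73,Mil66}. A homotopy equivalence between finite connected complexes with fundamental group $G$ has a \emph{torsion} in the Whitehead group $\Wh(G)$. The torsion vanishes exactly when the map is \emph{simple}, that is, homotopic to a composition of collapses and their inverses. We write $\tau(Z,Y)$ for the torsion of an inclusion $Y\subset Z$. Under the natural maps between Whitehead groups, $\tau(Z,X)=\tau(Z,Y)+\tau(Y,X)$ for $X\subset Y\subset Z$, and $\tau(M\cup Z,M)=\tau(Z,M\cap Z)$. Disconnected complexes are treated one component at a time.

An \emph{$h$-cobordism} over $Y$ is a compact smooth manifold $Z$ with boundary $Y\sqcup Y'$ that deformation retracts onto both $Y$ and $Y'$.

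\begin{lemma}[$s$-cobordism theorem {\cite[\S\S10--11]{Mil66}}]\label{l:scob}
Let $Y$ be a closed connected smooth manifold of dimension at least $5$. Every element of $\Wh(\pi_1Y)$ is the torsion of an $h$-cobordism over $Y$. An $h$-cobordism over $Y$ with zero torsion is diffeomorphic, relative to $Y$, to $Y\times[0,1]$.
\end{lemma}

\begin{lemma}[\cite{Cha73,Cha74}]\label{l:chapman}
A continuous surjection between compact polyhedra whose fibers are contractible is a simple homotopy equivalence. In particular, homeomorphisms are simple.
\end{lemma}

The last result says that automorphisms with short range have no torsion. Let a group $G$ act freely and simplicially on a simplicial complex $\widetilde K$. We measure distances in $\widetilde K$ by the $\ell^1$ distance between barycentric coordinates. A \emph{geometric module} is a free $\Z[G]$-module with a finite basis, each basis element $e$ being placed at a point $x_e\in\widetilde K$. For $\gamma\in G$, the element $\gamma e$ is placed at $\gamma x_e$. A homomorphism between geometric modules has \emph{spread} at most $s$ if it maps each $\gamma e$ to an integer combination of elements placed within distance $s$ of $\gamma x_e$. Spread is subadditive under composition.

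\begin{lemma}[algebraic thin $h$-cobordism theorem {\cite[\S2]{Bar16}, \cite[Theorem 5.3]{BL12}}]\label{l:bartels}
For every $d$ there is $s_d>0$, independent of $G$ and $\widetilde K$, with the following property. If $\dim\widetilde K\le d$ and $\alpha$ is an automorphism of a geometric module such that $\alpha$ and $\alpha^{-1}$ have spread at most $s_d$, then $\alpha$ represents zero in $\Wh(G)$.
\end{lemma}

This is the statement in \cite{Bar16} for the ring $\Z$ and the trivial family of subgroups. In that case, the cokernel of the assembly map appearing there is $\Wh(G)$.

\section{Sweeping the neighborhood of a shape}
\label{s:sweep}

In this section, we describe the neighborhood of a shape as a family of curves leaving it. We then show that a set whose boundary crosses each curve once is isotopic to an offset. The arguments are standard in the critical point theory of distance functions \cite{Gro93,CCL09a}, and we give them in the form needed later.

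\begin{definition}[sweep]
A \emph{sweep} of $A$ up to $R$ is a homeomorphism $\Phi:\Sigma\times(0,R)\to\{0<d_A<R\}$, with $\Sigma$ compact, such that $d_A(\Phi(\sigma,t))=t$. The curves $t\mapsto\Phi(\sigma,t)$ are its \emph{trajectories}.
\end{definition}

\begin{lemma}\label{l:sweep}
Suppose $r_\mu(A)\ge R$. There is a smooth vector field $V$ on $\{0<d_A<R\}$ such that $\|V\|\le1$ and $\langle V(x),w\rangle>\mu/2$ for all $w\in D_A(x)$. Its integral curves, parametrized by $d_A$, form a sweep of $A$. Moreover, for $0<t<R$, there is a strong deformation retraction $(h_s)_{s\in[0,1]}$ of $\Off At$ onto $A$ whose final map $r=h_1$ satisfies $r\circ h_s=r$.
\end{lemma}

\begin{proof}
Let $0<d_A(x)<R$ and let $w_0$ be the point of least norm in the convex hull of $D_A(x)$. The unit vector $v=w_0/\|w_0\|$ satisfies $\langle v,w\rangle\ge\|w_0\|\ge\mu$ for all $w\in D_A(x)$. By upper semicontinuity, $\langle v,w\rangle>\mu/2$ for all $w\in D_A(y)$ and all $y$ near $x$. A partition of unity patches these constant fields into $V$.

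Along an integral curve, $d_A$ increases at rate at least $\mu/2$. The curve therefore leaves every compact set $\{a\le d_A\le b\}$ with $0<a<b<R$, in both directions, and crosses each level in $(0,R)$ exactly once. The crossing point depends continuously on the initial point and on the level. This gives a sweep with $\Sigma=\{d_A=R/2\}$.

The part of a trajectory between levels $a$ and $b$ has length at most $2(b-a)/\mu$, so each trajectory has a limit point in $A$ at level $0$. Let $h_s$ fix $A$ and send $x\notin A$ to the point of its trajectory at level $(1-s)d_A(x)$. The bound $\|h_s(x)-h_{s'}(x)\|\le 2|s-s'|\,d_A(x)/\mu$ gives continuity at $s=1$ and along $A$. Finally, $r\circ h_s=r$ because $h_s$ preserves trajectories.
\end{proof}

\begin{lemma}\label{l:slide}
Let $\Phi$ be a sweep of $A$ up to $R$, let $h:\R^d\to\R$ be continuous and let $c\in\R$. Suppose that $h<c$ on $A$, that $h>c$ on $\{d_A\ge R\}$, and that each trajectory meets $\{h=c\}$ at most once. Then $\{h\le c\}$ is ambient isotopic to $\Off At$ for every $0<t<R$.
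\end{lemma}

\begin{proof}
By compactness, there are $0<a<t<b<R$ such that $h<c$ on $\{d_A\le a\}$ and $h>c$ on $\{d_A\ge b\}$. Hence the trajectory of $\sigma$ meets $\{h=c\}$ at exactly one level $\theta(\sigma)\in(a,b)$, with $h<c$ below this level and $h>c$ above it. The graph of $\theta$ is compact, so $\theta$ is continuous.

For $s\in[0,1]$, consider the homeomorphism of $(0,R)$ that is the identity outside $(a,b)$, sends $\theta(\sigma)$ to $(1-s)\theta(\sigma)+st$, and is affine on $[a,\theta(\sigma)]$ and on $[\theta(\sigma),b]$. Apply it on the trajectory of each $\sigma$ and extend by the identity to $\R^d$. This is the required isotopy.
\end{proof}

Taking $h=d_A$, we see that when $r_\mu(A)\ge R$ the offsets $\Off At$ with $0<t<R$ are all ambient isotopic. We call them the \emph{small offsets} of $A$. We also need a smooth model for them.

\begin{definition}[steep function]
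A smooth function $f:\R^d\to\R$ is \emph{$\mu$-steep} if it tends to $+\infty$ at infinity and $\|\nabla f\|\ge\mu/2$ on $\{1/4\le f\le3/4\}$.
\end{definition}

\begin{lemma}\label{l:smooth}
Suppose $r_\mu(A)\ge1$ and $0<\eta\le1/100$. There is a $\mu$-steep, $1$-Lipschitz function $f$ with $|f-d_A|\le\eta$ such that $\{f\le1/2\}$ is ambient isotopic to the small offsets of $A$.
\end{lemma}

\begin{proof}
Let $V$ be given by Lemma~\ref{l:sweep} and let $S=\{1/5\le d_A\le4/5\}$. By compactness and upper semicontinuity, there is $0<\eta'\le\eta$ such that $\langle V(x),w\rangle>\mu/2$ whenever $x\in S$, $\|y-x\|\le\eta'$ and $w\in D_A(y)$. Let $f$ be the convolution of $d_A$ with a smooth probability density supported in the ball of radius $\eta'$ about the origin. Then $f$ is $1$-Lipschitz and $|f-d_A|\le\eta$.

The vector $\nabla f(x)$ is an average of vectors $\nabla d_A(y)\in D_A(y)$ with $\|y-x\|\le\eta'$, so $\langle\nabla f,V\rangle>\mu/2$ on $S$. Since $S$ contains $\{1/4\le f\le3/4\}$, the function $f$ is $\mu$-steep. It also increases strictly along the part of each trajectory lying in $S$, so Lemma~\ref{l:slide} applies with $h=f$ and $c=1/2$.
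\end{proof}

In particular, small offsets are homeomorphic to compact smooth manifolds. By Lemma~\ref{l:chapman}, they have a well-defined simple homotopy type.

\section{Comparing shapes with positive reach}
\label{s:reach}

In this section, we determine $\varepsilon_d(1)$. An offset of one shape may cross the normals of a nearby shape several times, so Lemma~\ref{l:slide} does not apply to it. The sum of the two distance functions, on the other hand, is monotone along the normals of both shapes.

\begin{theorem}\label{t:reach}
Let $A,B\subset\R^d$ be shapes with reach at least $R$, and suppose $d_H(A,B)<c<R$. Then $\{d_A+d_B\le c\}$ is ambient isotopic to the small offsets of $A$ and to those of $B$. Moreover, $\varepsilon_d(1)=1/2$ for all $d\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:federer}(i), the normal segments $x(t)=a+tv$, $0<t<R$, form a sweep of $A$. Let $h=d_A+d_B$. On $A$ we have $h\le d_H(A,B)<c$, and on $\{d_A\ge R\}$ we have $h>c$.

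Suppose that $h(x(t_1))=h(x(t_2))=c$ for some $t_1<t_2$ on one segment, so that $d_B(x(t_i))=c-t_i$. Let $b\in B$ be a point closest to $x(t_2)$. Then
\[
c-t_1\;\le\;\|x(t_1)-b\|\;\le\;\|x(t_1)-x(t_2)\|+\|x(t_2)-b\|\;=\;c-t_1 .
\]
Equality in the triangle inequality forces $b=x(t_2)+(c-t_2)v=a+cv$. Since $c<R$, Lemma~\ref{l:federer}(i) gives $d_A(b)=c>d_H(A,B)$, a contradiction. Thus Lemma~\ref{l:slide} applies to $A$ and $h$. By symmetry, it also applies to $B$ and $h$.

Two shapes within distance $\varepsilon<1/2$ of a common sample are at distance less than $1$ from each other, so $\varepsilon_d(1)\ge1/2$. Conversely, let $e$ be a unit vector. The shapes $\{0\}$ and $\{-e,e\}$ have reach at least $1$, and both lie at distance $1/2$ from $\{-e/2,e/2\}$. Their small offsets have one and two components, respectively.
\end{proof}

Reparametrizing the trajectories of a sweep shows that $\R^d\setminus A$ is homeomorphic to $\R^d\setminus\Off At$. Under the hypotheses of Theorem~\ref{t:reach}, the complements of $A$ and $B$ are therefore homeomorphic as well.

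\section{Comparing shapes with positive $\mu$-reach}
\label{s:mu}

In this section, we prove that $\varepsilon_d(\mu)\ge c_d\,\mu$ for $d\notin\{4,5\}$. The previous argument breaks down when $\mu<1$, because $d_B$ may decrease faster than $d_A$ increases. We study instead the region between two sublevel sets. Section~\ref{s:short} gives a condition under which a region of $\R^d$ has no torsion, and Section~\ref{s:interleave} verifies it.

\subsection{Short deformation retractions}
\label{s:short}

In the classical thin $h$-cobordism theorem \cite{Qui79}, the required control depends on the base manifold. This would be of no use to us, since our base manifold is unknown and its geometry degenerates as $\mu\to0$. In the following lemma, the control depends on the dimension alone. The proof follows the reduction to Lemma~\ref{l:bartels} outlined in \cite[\S2]{Bar16}, but measures control in a fixed grid of the ambient space.

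\begin{lemma}\label{l:short}
For every $d$ there is $\lambda_d>0$ with the following property. Let $Z\subset E$ be compact connected smooth $d$-dimensional submanifolds of $\R^d$, and let $Y$ be a component of $\partial Z$. Suppose that
\begin{enumerate}[(a)]
\item $\Off Z{1/5}\subset E$, and the inclusion induces an isomorphism $\pi_1Z\to\pi_1E$;
\item there is a strong deformation retraction $(H_t)$ of $Z$ onto $Y$ with $\|H_t(z)-z\|\le\lambda_d$ for all $z$ and $t$.
\end{enumerate}
Then $\tau(Z,Y)=0$.
\end{lemma}

\begin{proof}
Let $G=\pi_1Z$ and $s=s_d/(3d+4)$, where $s_d$ is given by Lemma~\ref{l:bartels}.

\medskip\noindent\underline{Step 1: the control space.}
Tile $\R^d$ by a grid of closed cubes of diameter $1/10$. Let $K$ be the union of the cubes that meet $\Off Z{1/10}$, triangulated by barycentric subdivision. Then $\Off Z{1/10}\subset K\subset E$. Let $\widetilde Y\subset\widetilde Z\subset\widetilde K$ be the preimages of $Y\subset Z\subset K$ in the universal cover of $E$. By (a), the group $G$ acts freely and simplicially on the $d$-dimensional complex $\widetilde K$, and $\widetilde Z$ is the universal cover of $Z$.

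The $d$-simplices of $K$ are all congruent. Hence there is $L$, depending only on $d$, such that any lift of a segment of length $\ell$ in $K$ has its endpoints at $\ell^1$ distance at most $L\ell$. Set $\lambda_d=\min\{1/10,\,s/L\}$, and lift $(H_t)$ to an equivariant homotopy $(\widetilde H_t)$ starting at the identity. The path $t\mapsto H_t(z)$ stays in the ball with center $z$ and radius $\lambda_d$. This ball is convex and contained in $K$, so the segment from $z$ to $H_t(z)$ and this path have lifts with the same endpoints. Therefore $\widetilde H_t$ moves each point by at most $s$ in the $\ell^1$ distance.

\medskip\noindent\underline{Step 2: a representative of the torsion.}
Choose a smooth triangulation of $(Z,Y)$ so fine that its lifted simplices have $\ell^1$ diameter at most $s$. Placing each simplex at one of its points, equivariantly, turns the chain groups of $C=C_*(\widetilde Z,\widetilde Y)$ into geometric modules. The boundary map $\partial$ has spread at most $s$.

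Apply cellular approximation to $\widetilde H:\widetilde Z\times[0,1]\to\widetilde Z$, equivariantly and relative to $\widetilde Z\times\{0\}$. This can be done so that each closed cell is mapped into the smallest subcomplex containing its original image. We obtain a homomorphism $\Gamma:C_*\to C_{*+1}$ of spread at most $3s$ with $\partial\Gamma+\Gamma\partial=\id$. By definition \cite[\S15]{Coh73}, the torsion $\tau(Z,Y)$ is represented by
\[
\beta=\partial+\Gamma:\;C_{\mathrm{odd}}\to C_{\mathrm{even}} .
\]
Since $(\partial+\Gamma)^2=\id+\Gamma^2$ and $\Gamma^{d+1}=0$, the inverse of $\beta$ is $\sum_{0\le j\le d/2}(-\Gamma^2)^j(\partial+\Gamma)$. Thus $\beta$ and $\beta^{-1}$ have spread at most $3(d+1)s$.

\medskip\noindent\underline{Step 3: from an isomorphism to an automorphism.}
The modules $C_{\mathrm{even}}$ and $C_{\mathrm{odd}}$ have the same rank. Let $e_1,\dots,e_n$ and $e_1',\dots,e_n'$ be their bases. Since $\widetilde Z$ is connected, we can join the position of $e_i$ to that of $e_i'$ by a finite sequence of points with consecutive distances at most $s$. Let $Q$ be the geometric module with one new basis element at each intermediate point of each sequence. Define
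\[
\theta:\;C_{\mathrm{even}}\oplus Q\to C_{\mathrm{odd}}\oplus Q
\]
by moving each basis element one step forward along its sequence. This is a bijection between bases, and both $\theta$ and $\theta^{-1}$ have spread at most $s$. Hence $\alpha=\theta\circ(\beta\oplus\id_Q)$ is an automorphism representing $\tau(Z,Y)$, and $\alpha^{\pm1}$ have spread at most $(3d+4)s=s_d$. Lemma~\ref{l:bartels} concludes the proof.
\end{proof}

\subsection{Interleaving two steep functions}
\label{s:interleave}

The gradients of two nearby steep functions need not point in similar directions. A gradient line of one function may then leave the region between two level sets. The next lemma uses the other gradient to bring it back.

\begin{lemma}\label{l:interleave}
Let $f$ and $g$ be $\mu$-steep functions with $|f-g|\le\delta$, where $0<\delta\le1/100$. Set
\[
Y=\{f=\tfrac12\},\qquad Y'=\{g=\tfrac12+2\delta\},\qquad Z=\{f\ge\tfrac12\}\cap\{g\le\tfrac12+2\delta\}.
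\]
Then $Z$ is an $h$-cobordism between $Y$ and $Y'$. It has a strong deformation retraction onto $Y$ that moves each point by at most $10\delta/\mu$.
\end{lemma}

\begin{proof}
We have $g<1/2+2\delta$ on $Y$ and $f>1/2$ on $Y'$. Hence $Z$ is a compact smooth manifold with boundary $Y\sqcup Y'$. On $Z$, we have $1/2\le f\le1/2+3\delta$ and $g\ge1/2-\delta$.

When $f(z)$ and $c$ lie in $[1/4,3/4]$, let $\varphi(z,c)$ be the point at which the gradient line of $f$ through $z$ reaches the level $c$. Then $\|\varphi(z,c)-z\|\le2|c-f(z)|/\mu$. Define $\psi(z,c)$ in the same way for $g$. For $z\in Z$ and $t\in[0,1]$, set
\[
z_t=\varphi\bigl(z,\,(1-t)f(z)+t/2\bigr),\qquad
H_t(z)=\psi\bigl(z_t,\,\min\{g(z_t),\,1/2+2\delta\}\bigr).
\]
Since $1/2\le f(z_t)\le1/2+3\delta$, we have $1/2-\delta\le g(z_t)\le1/2+4\delta$. So $H$ is well defined and continuous. Moreover $\|z_t-z\|\le6\delta/\mu$ and $\|H_t(z)-z_t\|\le4\delta/\mu$.

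If $g(z_t)\le1/2+2\delta$, then $H_t(z)=z_t\in Z$. Otherwise $H_t(z)\in Y'\subset Z$. In particular $H_0$ is the identity, $H_1(z)=z_1\in Y$, and each $H_t$ fixes $Y$. This is the required deformation retraction. In the same way,
\[
z_t'=\psi\bigl(z,\,(1-t)g(z)+t(1/2+2\delta)\bigr),\qquad
H_t'(z)=\varphi\bigl(z_t',\,\max\{f(z_t'),\,1/2\}\bigr)
\]
defines a strong deformation retraction of $Z$ onto $Y'$.
\end{proof}

\begin{theorem}\label{t:linear}
For every $d$ there is $c_d>0$ with the following property. Let $0<\mu\le1$, and let $A,P\subset\R^d$ be shapes with $r_\mu(A)\ge1$ and $d_H(A,P)\le c_d\,\mu$. Then there exists a $\mu$-steep function $g$ with $|g-d_P|\le2c_d\,\mu$. For every such $g$, the set $\{g\le1/2\}$ is
\begin{enumerate}[(i)]
\item simple homotopy equivalent to the small offsets of $A$;
\item ambient isotopic to the small offsets of $A$, provided $d\notin\{4,5\}$.
\end{enumerate}
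In particular, $\varepsilon_d(\mu)\ge c_d\,\mu$ for $d\notin\{4,5\}$.
\end{theorem}

\begin{proof}
Let $c_d=\min\{\lambda_d/40,\,1/400\}$, and let $f$ be given by Lemma~\ref{l:smooth} with $\eta=c_d\,\mu$. Then $|f-d_P|\le2c_d\,\mu$, so $f$ itself is a possible choice for $g$.

Now let $g$ be any function as in the statement and put $\delta=4c_d\,\mu$, so that $|f-g|\le\delta\le1/100$. Let $Y$ and $Z$ be as in Lemma~\ref{l:interleave}, and write
\[
M=\{f\le\tfrac12\},\qquad M'=\{g\le\tfrac12+2\delta\}=M\cup Z .
\]
The set $M$ is ambient isotopic to the small offsets of $A$. The set $M'$ is ambient isotopic to $\{g\le1/2\}$, because $g$ is proper and has no critical value in $[1/4,3/4]$. It remains to compare $M$ with $M'$.

Let $E=\{1/4\le f\le3/4\}$. Both $E$ and $Z$ deformation retract onto $Y$, so the inclusion $Z\subset E$ is a homotopy equivalence. Since $f$ is $1$-Lipschitz and $1/2\le f\le1/2+3\delta$ on $Z$, we have $\Off Z{1/5}\subset E$. Finally, $10\delta/\mu\le\lambda_d$. Thus Lemma~\ref{l:short} applies to each component of $Z$, together with the component of $E$ that contains it. The inclusion $Y\subset Z$ is therefore simple. Since $M\cap Z=Y$, so is $M\subset M'$. This proves (i).

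If $d\ge6$, Lemma~\ref{l:scob} shows that $Z$ is a product $Y\times[0,1]$. The same holds if $d\le3$, since every $h$-cobordism of dimension $d$ embedded in $\R^d$ is then a product; for $d=3$, see \cite[Theorem 10.2]{Hem76} and \cite{CC05}. Adding a collar on each side of $Z$ gives an embedding of $Y\times[-1,2]$ in $\R^d$. Sliding along the second factor, with both ends fixed, carries $M$ onto $M'$. This proves (ii).

The conditions on $g$ involve only $P$ and $\mu$. Hence a single function $g$ serves for all shapes $A$ compatible with $P$, which gives the last assertion.
\end{proof}

The set $P$ need not be finite. Taking for $P$ a second shape and rescaling, we see that for $d\notin\{4,5\}$, two shapes with $\mu$-reach at least $R$ and Hausdorff distance at most $c_d\,\mu R$ have ambient isotopic small offsets.

\section{Hiding torsion between two sheets}
\label{s:lower}

In this section, we show that the linear rate cannot be improved. Each of our shapes consists of two thick sheets over a long cylinder. The sheets overlap at one end and separate with slope of order $\mu$. Changing their separation by $O(\mu)$ moves the edge of the overlap by a distance of order $1$, which is enough to insert an $h$-cobordism. The difficulty is to do this without creating a critical point at any larger separation. For this, we use the classical trick of stacking an $h$-cobordism and its inverse periodically.

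\begin{lemma}\label{l:periodic}
Let $Y$ be a closed connected smooth manifold of dimension at least $5$ and let $\xi\in\Wh(\pi_1Y)$. There is a smooth function $u:Y\times\R\to\R$ without critical points such that
\begin{enumerate}[(i)]
\item $u(y,s+1)=u(y,s)+1$ for all $(y,s)$, and $u^{-1}(0)\subset Y\times(0,1)$;
\item $W=\{(y,s)\mid s\ge0,\ u(y,s)\le0\}$ is an $h$-cobordism over $Y\times\{0\}$ with torsion $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:scob}, there is an $h$-cobordism $W$ from $Y$ to some $Y'$ with torsion $\xi$, and an $h$-cobordism $W'$ over $Y'$ with torsion $-\xi$. Their union has zero torsion, so we may identify it with $Y\times[0,1]$. Then $Y'\subset Y\times(0,1)$.

Let $T$ be the unit translation of $Y\times\R$. The region between $Y'$ and $T(Y')$ is $W'\cup T(W)$, an $h$-cobordism over $Y'$ with torsion $-\xi+\xi=0$. It is thus diffeomorphic to $Y'\times[0,1]$. Projection to $[0,1]$ gives a function without critical points on this region. By uniqueness of collars, we may assume that it agrees near $Y'$ with the normal coordinate $\nu$ of a fixed two-sided collar, and near $T(Y')$ with $\nu\circ T^{-1}+1$. It then extends smoothly to $Y\times\R$ by the rule $u\circ T=u+1$.
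\end{proof}

We next choose $Y$ and $\xi$ so that no self-equivalence of $Y$ can cancel the torsion.

\begin{lemma}\label{l:lens}
There are a closed connected smooth $5$-manifold $Y\subset\R^6$ and an element $\xi\in\Wh(\pi_1Y)$ with the following property. If a finite complex $X$ admits a homotopy equivalence $Y\to X$ with torsion $-\xi$, then $X$ is not simple homotopy equivalent to $Y$.
\end{lemma}

\begin{proof}
The lens space $L(5,1)$ embeds in $\R^5$ \cite{Hir61}, with trivial normal bundle since it is orientable of codimension two. The boundary of its tubular neighborhood in $\R^6$ is $Y=L(5,1)\times S^2$.

The group $G=\pi_1Y=\langle t\mid t^5\rangle$ acts trivially on the homology of the universal cover $S^3\times S^2$. So for each of the four non-trivial characters $\rho:G\to\C^*$, the homology of $Y$ with coefficients twisted by $\rho$ vanishes. Every finite complex $X$ homotopy equivalent to $Y$ therefore has four Reidemeister torsions, whose moduli we denote by $\Delta(X,\rho)>0$. The set of these moduli is an invariant of the simple homotopy type. A homotopy equivalence $Y\to X$ with torsion $-\xi$ gives $\Delta(X,\rho)=\Delta(Y,\rho)\,|\det\rho(\xi)|^{\pm1}$, the sign depending on conventions \cite{Mil66}.

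The element $\omega=t+t^{-1}-1$ is a unit of $\Z[G]$, with inverse $t^2+t^{-2}-1$. For $\rho(t)=e^{2\pi i/5}$, we have $|\rho(\omega)|=1-2\cos(2\pi/5)\ne1$. Let $\xi$ be the class of $\omega^j$. For $j$ large, $\Delta(X,\rho)$ differs from all four moduli of $Y$.
\end{proof}

We now define the shapes. Let $d\ge8$, and take $Y$ and $\xi$ from Lemma~\ref{l:lens}. After a dilation, $\Reach(Y)\ge4$. Regard $Y\times\R$ as a submanifold of $\R^7\subset\R^{d-1}$. On it, consider the function $u_0(y,s)=s$ and the function $u_1=u$ given by Lemma~\ref{l:periodic}.

Since $u_1-u_0$ is periodic, the gradients of $u_0$ and $u_1$ along $Y\times\R$ have norm at least some $m>0$. For the same reason, both functions extend smoothly to $\R^7$ in such a way that $|u_1-u_0|$, $\|\nabla u_i\|$ and $\|D^2u_i\|$ are bounded by some constant $\kappa$. We extend them further to $\R^{d-1}$ by orthogonal projection. The constants $m$ and $\kappa$ depend neither on $d$ nor on $\mu$.

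Let $\mu_0=\min\{1/2,\,m/(4\kappa)\}$. For $0<\mu\le\mu_0$, set $f_i=(2\mu/m)\,u_i$. Then
\begin{equation}\label{e:bounds}
\|\nabla f_i\|\le\tfrac12,\qquad\|D^2f_i\|\le\tfrac12,\qquad\|\nabla_{Y\times\R}\,f_i\|\ge2\mu,\qquad|f_1-f_0|\le2\kappa\mu/m .
\end{equation}
Let $N=Y\times[-1,k]$, where $k\ge1$ is so large that $f_0,f_1\ge1$ on $Y\times\{k\}$. Note that $f_0,f_1<0$ on $Y\times\{-1\}$. Let $\ell=2\max_i\max_N|f_i|$, and define
\[
S_i^+=\{(x,z)\in\R^{d-1}\times\R\mid x\in N,\ f_i(x)\le z\le f_i(x)+\ell\},\qquad A_i=S_i^+\cup S_i^- ,
\]
where $S_i^-$ is the mirror image of $S_i^+$ in the hyperplane $z=0$. By the choice of $\ell$, we have $A_i\cap\{z\ge0\}\subset S_i^+$. The two sheets meet exactly over $F_i=\{x\in N\mid f_i(x)\le0\}$.

\begin{lemma}\label{l:mureach}
For $i=0,1$, we have $r_\mu(A_i)\ge1$.
\end{lemma}

\begin{proof}
We drop the index $i$ and first show that $\Reach(S^+)\ge1$. The set $S^+$ is the image of $N\times[0,\ell]$ under the diffeomorphism $(x,b)\mapsto(x,f(x)+b)$. Let $p=(x,f(x)+b)$ and $q=(x',f(x')+b')$ be two of its points. Being the product of $Y$ with a segment, $N$ has reach at least $4$. By Lemma~\ref{l:federer}(ii), there is $v\in\Tan(N,x)$ with $\|x'-x-v\|\le\|x'-x\|^2/8$. The vector $\bigl(v,\langle\nabla f(x),v\rangle+b'-b\bigr)$ belongs to $\Tan(S^+,p)$. By \eqref{e:bounds}, its distance to $q-p$ is at most
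\[
\|x'-x-v\|+\bigl|f(x')-f(x)-\langle\nabla f(x),v\rangle\bigr|
\;\le\;\bigl(\tfrac18+\tfrac14+\tfrac1{16}\bigr)\|x'-x\|^2\;\le\;\tfrac12\|q-p\|^2 .
\]
Lemma~\ref{l:federer}(ii) gives the claim.

Now consider a point $(w,z)$ with $0<d_A(w,z)<1$. By symmetry, we may assume $z\ge0$. If $z>0$, every closest point of $A$ has a non-negative last coordinate, since otherwise its mirror image would be closer. Such a point lies in $S^+$, so it is unique and the slope is $1$.

Suppose $z=0$. The closest points are then a unique point $(x,z')\in S^+$ with $z'\ge0$ and its mirror image. Hence
\[
\chi_A(w,0)=\frac{\|w-x\|}{\sqrt{\|w-x\|^2+z'^2}} .
\]
If $z'=0$, this equals $1$. If $z'>0$, then $(x,z')$ is the lowest point of $S^+$ over $x$, so $z'=f(x)$. As $0<f(x)<1$, the point $x$ is not on the boundary of $N$. It minimizes $x'\mapsto\|w-x'\|^2+f(x')^2$ on $N$, so the component of $w-x$ tangent to $N$ equals $f(x)\nabla_Nf(x)$. By \eqref{e:bounds}, $\|w-x\|\ge2\mu z'$. Therefore $\chi_A(w,0)\ge2\mu/\sqrt{1+4\mu^2}\ge\mu$.
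\end{proof}

\begin{theorem}\label{t:lower}
There are absolute constants $\mu_0,C>0$ with the following property. For all $d\ge8$ and $0<\mu\le\mu_0$, there are shapes $A_0,A_1\subset\R^d$ with $\mu$-reach at least $1$ and $d_H(A_0,A_1)\le C\mu$ whose small offsets are homotopy equivalent, but neither simple homotopy equivalent nor homeomorphic. Moreover, $\varepsilon_d(\mu)\le C\mu$ for all $d\ge8$ and all $0<\mu\le1$.
\end{theorem}

\begin{proof}
Take the shapes constructed above. Lemma~\ref{l:mureach} bounds their $\mu$-reach. Moving points vertically gives $d_H(A_0,A_1)\le2\kappa\mu/m$.

Let $X_i$ be the polyhedron obtained by gluing two copies of $N$ along $F_i$. Projecting $S_i^+$ vertically onto the first copy and $S_i^-$ onto the second defines a continuous surjection $q_i:A_i\to X_i$ whose fibers are vertical segments. Let $r_i:\Off{A_i}t\to A_i$ be the retraction from Lemma~\ref{l:sweep}, for some $0<t<1$. By that lemma, each fiber of $q_i\circ r_i$ deformation retracts onto a fiber of $q_i$, and is therefore contractible. By Lemma~\ref{l:chapman}, the small offsets of $A_i$ are simple homotopy equivalent to $X_i$.

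We have $F_0=Y\times[-1,0]$ and $F_1=(Y\times[-1,0])\cup W$. The inclusion of $Y\times\{-1\}$ in $N$ is simple, so additivity gives $\tau(N,F_0)=0$ and $\tau(N,F_1)=-\xi$. The inclusion of the first copy of $N$ in $X_i$ is a homotopy equivalence with torsion $\tau(N,F_i)$. Thus $X_0$ is simple homotopy equivalent to $Y$, whereas $Y\to X_1$ is a homotopy equivalence with torsion $-\xi$. By Lemma~\ref{l:lens}, $X_0$ and $X_1$ are not simple homotopy equivalent. By Lemma~\ref{l:chapman}, the small offsets of $A_0$ and $A_1$ are not homeomorphic.

A finite set within distance $\mu$ of $A_0$ lies within distance $(1+2\kappa/m)\mu$ of both shapes. This bounds $\varepsilon_d(\mu)$ for $\mu\le\mu_0$. For $\mu>\mu_0$, Theorem~\ref{t:reach} gives $\varepsilon_d(\mu)\le\varepsilon_d(1)=1/2\le\mu/(2\mu_0)$. We may thus take $C=\max\{1+2\kappa/m,\,1/(2\mu_0)\}$.
\end{proof}

Letting $\mu$ tend to $0$, we get arbitrarily close pairs of shapes whose distance functions have no critical value in $(0,1)$. Hence, for $d\ge8$, the stability of the homotopy type proved in \cite{CL07} cannot be upgraded to stability of the homeomorphism type of offsets, whatever the constant.

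\section{Discussion}
\label{s:discussion}

Three questions remain open.
\begin{enumerate}[(1)]
\item Theorem~\ref{t:linear} reduces reconstruction to finding a steep function close to the distance to the sample. We have proved that such a function exists, but we do not know how to compute one efficiently. The constant $c_d$ is not explicit either, since it comes from Lemma~\ref{l:bartels}.

\item The order of $\varepsilon_d(\mu)$ is not settled for $4\le d\le7$. For $d=6,7$, we have the linear lower bound but no matching example. For $d=4,5$, the torsion vanishes under the linear condition, but Lemma~\ref{l:scob} is not available to turn this into an isotopy.

\item When the two shapes in Theorem~\ref{t:reach} are closed submanifolds, the theorem makes their tubular neighborhoods ambient isotopic. Are the submanifolds themselves ambient isotopic? This holds for hypersurfaces \cite{CLRW}, and we do not know whether it holds in every codimension.
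\end{enumerate}

\end{document}
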